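\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\mb}{\mathbf{b}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mxi}{\boldsymbol{\xi}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rC}{\mathrm{C}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\meas}{meas}

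\begin{document}

\title[Non-existence of entropy solutions]{Non-existence of entropy solutions for scalar conservation laws with rough degenerate flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existence theorems for scalar conservation laws and degenerate parabolic equations whose flux is only known to have measure divergence require a non-degeneracy condition. We prove that this condition cannot be removed. In every dimension $d\geq2$ we construct a compactly supported H\"older continuous flux for which a Cauchy problem with smooth data has no entropy solution. The flux is as many times differentiable in the unknown as we wish, and for each value of the unknown it is smooth in time and space, with a uniform $\mathrm{W}^{1,1}$ bound in space. A second example has a bounded divergence-free flux of bounded variation. In both cases a solution would generate an approximate infinite backward orbit of a variant of Alspach's isometry, and we show that no such orbit has the required mass. As corollaries, we obtain examples with time-independent flux and with strongly degenerate diffusion.
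\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite[Section 5]{EMM} Erceg, Mi\v{s}ur and Mitrovi\'c applied their velocity averaging theorem to the Cauchy problem
\begin{equation}\label{eq:cp}
\pa_t u+\Div_\mx \mff(t,\mx,u)=D^2\cdot A(u)\quad\hbox{in } (0,T)\times\R^d\,,\qquad u|_{t=0}=u_0\,,
\end{equation}
and solved it with no assumption on the geometry of the discontinuities of the flux. Like the earlier theorem of Panov \cite{Pan} for $A=0$, their result needs a non-degeneracy condition which has no counterpart in Kru\v{z}kov's theory for smooth fluxes \cite{Kru}. Our purpose is to decide whether this condition is only a by-product of the method. We show that it is not: without it, \eqref{eq:cp} may have no entropy solution.

The hypotheses in question are the following.

\smallskip
\noindent\textbf{Assumptions} (\cite[Section 5]{EMM})
\begin{itemize}
\item[i)] $u_0\in\rL^1(\R^d)$, $\alpha\leq u_0\leq\beta$, and $\mff(t,\mx,\alpha)=\mff(t,\mx,\beta)=0$;
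\item[ii)] $\mff\in\rC^1([\alpha,\beta];\rL^p_{loc})$ and $\sup_\la|\pa_\la\mff(\cdot,\cdot,\la)|\in\rL^p_{loc}$ for some $p>1$, and $\Div_\mx\mff$ is a Radon measure in $(t,\mx,\la)$;
\item[iii)] $A$ is symmetric and $A'=\sigma^T\sigma$ for a Lipschitz matrix function $\sigma$;
\item[iv)] for a.e.\ $(t,\mx)$ and every $(\tau,\mxi)\neq0$,
$$
\meas\bigl\{\la\in[\alpha,\beta]:\ \tau+\langle\pa_\la\mff(t,\mx,\la)\,|\,\mxi\rangle=\langle A'(\la)\mxi\,|\,\mxi\rangle=0\bigr\}=0\,.
$$
\end{itemize}

Condition (i) bounds the entropy solutions of regularised problems, and (ii) bounds their entropy production. Condition (iv) converts these two bounds into strong compactness. A condition of the same kind plays this role in \cite{HKMP,KRT,LM,Pan}. It is restrictive: for $d\geq2$ and $A=0$ it excludes every flux of the form $\mb(t,\mx)g(u)$, in particular the Buckley--Leverett flux without gravity.

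There are reasons to hope that (iv) is superfluous. It is not needed for smooth fluxes, and for fluxes that are linear in $u$ weak convergence suffices to pass to the limit in the equation. Mitrovi\'c \cite{Mit} recently removed it for piecewise smooth fluxes with a locally finite family of interfaces. For rougher fluxes there are uniqueness results \cite{CD,CDDG}, which leave existence open. The averaging lemma itself fails without (iv), since linear equations propagate oscillations. However, the lack of compactness of some sequence does not prevent a solution from being found in another way. The ill-posedness results that we know for bounded data either concern systems \cite{Bre} or rely on blow-up in $\rL^\infty$ \cite{GSV}, which (i) excludes.

\smallskip
\noindent\textbf{Notation.}
We write $s^\pm=\max\{\pm s,0\}$, and $\chi_E$ for the characteristic function of a set $E$. Points of $\R^2$ are denoted by $\mx=(y,z)$ or $\mxi=(\xi_1,\xi_2)$, and $\nabla^\perp=(-\pa_2,\pa_1)$. For a function $F$ of $(t,\mx,\la)$ we put
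$$
\operatorname{TV}(F;\la)=\int |D_\mx F(t,\cdot,\la)|(\R^d)\,dt\,,
$$
which equals $\|\nabla_\mx F(\cdot,\cdot,\la)\|_{\rL^1}$ when $F(\cdot,\cdot,\la)$ is smooth. Relations between measurable functions are understood almost everywhere. Throughout, $\psi\in\rC^\infty_c((-2,2);[0,1])$ is a fixed function equal to $1$ on $[-1,1]$.
\smallskip

All our fluxes satisfy $\Div_\mx\mff(\cdot,\cdot,\la)\in\rL^1_{loc}$ for every $\la$. Hence no interface condition has to be chosen, and the classical definition applies.

\begin{definition}\label{def:es}
A function $u\in\rL^\infty((0,T)\times\R^d)$ is an \emph{entropy solution} of \eqref{eq:cp} if $\operatorname{ess\,lim}_{t\to0^+}u(t,\cdot)=u_0$ in $\rL^1_{loc}(\R^d)$ and, for every $\la\in\R$,
\begin{equation}\label{eq:ent}
\begin{split}
\pa_t|u-\la|&+\Div_\mx\Bigl(\sgn(u-\la)\bigl(\mff(t,\mx,u)-\mff(t,\mx,\la)\bigr)\Bigr)\\
&-D^2\cdot\Bigl(\sgn(u-\la)\bigl(A(u)-A(\la)\bigr)\Bigr)+\sgn(u-\la)\Div_\mx\mff(t,\mx,\la)\leq0
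\end{split}
\end{equation}
in the sense of distributions.
\end{definition}

For $A=0$ these are Kru\v{z}kov's inequalities. They are also those of \cite{Pan}, because the divergence has no singular part. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $d\geq2$, $\kappa\in\N$ and $\gamma\in(0,1)$. There exist $u_0\in\rC^\infty_c(\R^d;[0,1])$ and a flux $\mff$, compactly supported in $(0,1)\times\R^d\times(-2,2)$, such that
\begin{itemize}
\item[a)] $\mff$ and its derivatives in $(t,\la)$ up to order $\kappa$ belong to $\rC^{0,\gamma}(\R^{d+2})$;
\item[b)] $\mff(\cdot,\cdot,\la)$ is of class $\rC^\infty$ for every $\la$, and $\sup_\la\|\nabla_\mx\mff(\cdot,\cdot,\la)\|_{\rL^1}<\infty$;
\item[c)] problem \eqref{eq:cp} with $A=0$ has no entropy solution on $(0,1)\times\R^d$.
\end{itemize}
\end{theorem}

This example satisfies (i)--(iii) with $[\alpha,\beta]=[-2,2]$. One might suspect that the term $\Div_\mx\mff$ in \eqref{eq:ent} is responsible. The next theorem shows that non-existence also occurs when this term vanishes.

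\begin{theorem}\label{thm:divfree}
Let $d\geq2$. There exist a compactly supported $u_0$ with $|u_0|\leq1$ and a bounded flux $\mff$, compactly supported in $(0,1)\times\R^d\times(-2,2)$ and uniformly Lipschitz in $\la$, such that
$$
\Div_\mx\mff(\cdot,\cdot,\la)=0\quad\hbox{for every }\la\,,\qquad \sup_\la\operatorname{TV}(\mff;\la)<\infty\,,
$$
and problem \eqref{eq:cp} with $A=0$ has no entropy solution on $(0,1)\times\R^d$.
\end{theorem}

Strongly degenerate diffusion does not restore existence, and the dependence on time can be traded for one space dimension.

\begin{corollary}\label{cor}
Let $\mff$ and $u_0$ be given by Theorem \ref{thm:main} or by Theorem \ref{thm:divfree}.
\begin{itemize}
\item[a)] Let $A$ be locally Lipschitz, non-decreasing, and constant on $[-2\eps,2\eps]$. Then \eqref{eq:cp} with the flux $\eps\mff(t,\mx,\la/\eps)$ and the datum $\eps u_0$ has no entropy solution on $(0,1)\times\R^d$.
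\item[b)] Take the example with $d=2$, and let $\varphi\in\rC^\infty_c(\R;[0,1])$ equal $1$ on $[-1,0]$. Then \eqref{eq:cp} with $A=0$, the time-independent flux
$$
\bigl(\mff(x_3,x_1,x_2,\la),\ \la\psi(\la/2)\bigr)
$$
and the datum $u_0(x_1,x_2)\varphi(x_3)$ has no entropy solution on $(0,2)\times\R^3$.
\end{itemize}
\end{corollary}

For comparison, it is elementary that the hypothesis on $\Div_\mx\mff$ cannot be dropped either.

\begin{example}
Let $d=1$, and let $E\subset\R$ be such that both $E$ and its complement have positive measure in every interval. Put $b=2\chi_E-1$ and $g(\la)=\la^2(1-\la)^2$. The flux $b(x)g(\la)$ and the datum $u_0=\frac12\chi_{(0,1)}$ satisfy all of (i)--(iv), with $A=0$, except the condition on the divergence. Suppose that $u$ is a bounded weak solution. For a.e.\ $t$ the function $b(x)\int_0^tg(u(s,x))\,ds$ has the bounded derivative $u_0-u(t,\cdot)$, so it has a continuous representative. It is non-negative on $E$ and non-positive off $E$, hence zero. Thus $g(u)=0$ and $u=u_0$, which is impossible.
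\end{example}

\begin{remark}
Let us indicate the scope of the results. For the flux of Theorem \ref{thm:main}, the regularised problems of \cite{EMM} have uniformly bounded solutions, but no subsequence converges strongly. The same holds for any approximation whose strong limits are entropy solutions. We make no claim about weak solutions that violate \eqref{eq:ent}. Also, our bounds on $D_\mx\mff(\cdot,\cdot,\la)$ are uniform in $\la$, but these measures are not dominated by a single finite measure, as is assumed in \cite{CDDG}. Existence in that smaller class is not decided here.
\end{remark}

We next describe the idea of the construction. Alspach \cite{Als} found an isometry without fixed points on a weakly compact convex subset of $\rL^1$. Up to normalisation, it cuts the subgraph of a function $m:(0,1)\to[0,1]$ at height $1/2$ and rearranges the two parts by the baker's transformation. Like the solution operator of a conservation law, this map preserves order and mass. We use the fact that it has no infinite \emph{backward} orbit, apart from the constants $0$ and $1$.

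Our flux is organised in generations. Each generation passes mass to the next one, later receives it back, and applies Alspach's map to what it has received. An entropy solution therefore yields a backward orbit, up to summable errors, and conservation of mass rules out the two trivial orbits.

Each generation costs a fixed amount of total variation, so a direct superposition would violate (ii). To avoid this, generation $j$ handles the same total mass at amplitude $2^{-j}$, by using the same region of space many times. Its flux then vanishes for $|\la|\geq2^{1-j}$, and for each fixed $\la$ the costs form a geometric series. The rearrangements are made of half-turns of rectangles, realised by vector fields of the kind used by Depauw \cite{Dep}.

\smallskip

The rest of the paper has the following structure. In Section \ref{sec:alspach} we study approximate backward orbits. Section \ref{sec:fluxes} contains the part of the construction common to both examples. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, Theorem \ref{thm:divfree} in Section \ref{sec:divfree}, and Corollary \ref{cor} in Section \ref{sec:cor}. The proofs of two geometric lemmata are postponed to the Appendix.

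\section{Results on Alspach's map}\label{sec:alspach}

Let $X$ be the set of measurable functions $m:(0,1)\to[0,1]$, equipped with the $\rL^1$ distance, and write $\overline m=\int_0^1m$. For $s\in[0,1]$ define
$$
T_0(s)=\min\{2s,1\}\,,\qquad T_1(s)=(2s-1)^+\,,\qquad q(s)=\min\{s,1-s\}\,.
$$
Fix an alphabet of $M$ letters. Divide $(0,1)$ into $2M$ equal intervals $I_{p,e}$, indexed by a letter $p$ and a digit $e\in\{0,1\}$, and let $\ell_{p,e}$ be the increasing affine map of $(0,1)$ onto $I_{p,e}$. We define $\mathcal T:X^M\to X$ by
$$
\mathcal T\bigl((m_p)_p\bigr)\circ\ell_{p,e}=T_e(m_p)\,.
$$
For $M=1$ this is Alspach's map. The functions $T_0,T_1$ are non-decreasing and $T_0(s)+T_1(s)=2s$. Consequently
\begin{equation}\label{eq:iso}
\begin{aligned}
\int_0^1\mathcal T\bigl((m_p)_p\bigr)&=\frac1M\sum_p\overline m_p\,,\\
\bigl\|\mathcal T\bigl((m_p)_p\bigr)-\mathcal T\bigl((m_p')_p\bigr)\bigr\|_{\rL^1}&=\frac1M\sum_p\|m_p-m'_p\|_{\rL^1}\,.
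\end{aligned}
\end{equation}
Finite words, including the empty one, are denoted by $\om$, and $\E_j$ stands for the arithmetic mean over the $M^j$ words of length $j$.

\begin{lemma}\label{lem:alspach}
Let $m_\om\in X$ be given for every word $\om$, and assume that
\begin{equation}\label{eq:summable}
\sum_{j=0}^\infty\E_j\bigl\|m_\om-\mathcal T\bigl((m_{\om p})_p\bigr)\bigr\|_{\rL^1}<\infty\,.
\end{equation}
Then $\lim_{j\to\infty}\E_j\,q(\overline m_\om)=0$.
\end{lemma}

\begin{proof}
Let $\eps_j$ be the tail of the series \eqref{eq:summable} starting from the index $j$. Fix $j<k$ and $l\geq1$. Put $\tilde m_\om=m_\om$ for words of length $k+l$, and define $\tilde m_\om=\mathcal T((\tilde m_{\om p})_p)$ recursively for shorter words. By \eqref{eq:iso},
\begin{equation}\label{eq:close}
\E_i\|m_\om-\tilde m_\om\|_{\rL^1}\leq\eps_j\,,\qquad j\leq i\leq k+l\,.
\end{equation}
Both $T_0$ and $T_1$ fix $0$ and $1$, and for $0<s<1$ at most one of $T_0(s)$, $T_1(s)$ lies in $(0,1)$. Hence $\mu_i:=\E_i\meas\{0<\tilde m_\om<1\}$ satisfies $\mu_i\leq\mu_{i+1}/2$, so that $\mu_j\leq\mu_k\leq2^{-l}$. Since $q$ is $1$-Lipschitz and vanishes at $0$ and $1$, \eqref{eq:close} gives
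\begin{equation}\label{eq:sat}
\E_j\int_0^1q(m_\om)\leq\eps_j+2^{-l}\,.
\end{equation}

Divide $(0,1)$ into $(2M)^{k-j}$ equal intervals, and let $\Pi_{k-j}$ be the operator which replaces a function by its mean value on each of them. Let $\om$ have length $j$. On each of these intervals $\tilde m_\om$ is a rescaled copy of $T_{e_1}\circ\dots\circ T_{e_{k-j}}(\tilde m_{\om'})$, where $\om'$ is a word of length $k$ beginning with $\om$. Every such $\om'$ occurs $2^{k-j}$ times. The mean value of this copy differs from that of $\tilde m_{\om'}$ by at most $\meas\{0<\tilde m_{\om'}<1\}$. Using \eqref{eq:close} for $i=k$ and then for $i=j$, we obtain
$$
\E_k\,q(\overline m_{\om})\leq\eps_j+2^{-l}+\E_j\int_0^1q(\Pi_{k-j}\tilde m_\om)\leq2\eps_j+2^{-l}+\E_j\int_0^1q(\Pi_{k-j}m_\om)\,.
$$
Let $l\to\infty$ here and in \eqref{eq:sat}, and then let $k\to\infty$. As $\Pi_{k-j}m_\om\to m_\om$ in $\rL^1$, we get $\limsup_k\E_k\,q(\overline m_\om)\leq3\eps_j$. Since $j$ is arbitrary, the lemma follows.
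\end{proof}

\section{Self-similar fluxes}\label{sec:fluxes}

In Sections \ref{sec:fluxes}--\ref{sec:divfree} we take $A=0$ and, unless stated otherwise, $d=2$. For an integer $n\geq2^9$ put
$$
K=2^{13}\,,\quad N=n^2\,,\quad M=KN\,,\quad\rho=\frac1{64n}\,,\quad\theta=\frac1{2K+1}\,.
$$
These numbers satisfy
\begin{equation}\label{eq:param}
M\rho^2=2\,,\qquad\rho<\theta\,.
\end{equation}
Let
$$
Q=(-4,4)^2\,,\qquad Z=[-3,-1]^2\,,\qquad R=[0,1]^2\,.
$$
Cut $[-\frac52,-\frac32]^2$ into $N$ equal squares with centres $\mx_1,\dots,\mx_N$, and put $S_i(\mx)=\mx_i+\rho\mx$. The closures of the squares $S_i(Q)$ are disjoint and lie in the interior of $Z$. We set
$$
W=\bigcup_iS_i(Q)\,,\qquad D=Q\setminus\bigcup_iS_i(Z)\,.
$$
Then $\meas(W)=1/64$, and $D$ is open and connected. The image of $Q$ under $S_{i_1}\circ\dots\circ S_{i_j}$ is called a \emph{cell} of generation $j$, and the corresponding image of $Z$ is its \emph{core}.

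The \emph{nodal times} $0,\theta,2\theta,\dots,1$ divide $(0,1)$ into the \emph{active slots} $J_k=(2k\theta,(2k+1)\theta)$, $0\leq k\leq K$, and the \emph{passive slots} $J'_k=((2k-1)\theta,2k\theta)$, $1\leq k\leq K$. Let $J=\bigcup_kJ_k$. Our $M$ letters are the pairs $p=(k,i)$ with $1\leq k\leq K$ and $1\leq i\leq N$. For a letter $p=(k,i)$ and a word $\om=p_1\dots p_j$ we define
$$
\Sigma_p(t,\mx)=\bigl((2k-1+t)\theta,\,S_i(\mx)\bigr)\,,\qquad\Sigma_\om=\Sigma_{p_1}\circ\dots\circ\Sigma_{p_j}\,.
$$
The set $\Sigma_\om((0,1)\times Q)$ is called the \emph{block} $\om$. Over each cell of generation $j$ there are $K^j$ blocks of that generation, which follow one another in time. We denote by $R_{p,e}$ the closure of the vertical strip $I_{p,e}\times[0,1]$ of $R$.

A \emph{profile} is a bounded measurable function $F(t,\mx,\la)$ with values in $\R^2$, uniformly Lipschitz in $\la$, whose support is a compact subset of $J\times D\times(-2,2)$. Given uniformly bounded profiles $F_0,F_1,\dots$, we define $\mff=\sum_{j\geq0}\mff_j$, where
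\begin{equation}\label{eq:flux}
\mff_j\bigl(\Sigma_\om(t,\mx),\la\bigr)=\Bigl(\frac\rho{2\theta}\Bigr)^jF_j(t,\mx,2^j\la)\,,\qquad(t,\mx)\in J\times Q\,,
\end{equation}
for all words $\om$ of length $j$, and $\mff_j=0$ elsewhere. At any given time at most one $\mff_j$ is non-zero. We write $\mff^{(j)}$ for the flux built in the same way from $F_j,F_{j+1},\dots$; on the active slots it equals $F_j$.

\begin{lemma}\label{lem:tv}
If $\operatorname{TV}(F_j;\la)\leq C|\la|$ for all $j$ and $\la$, then $\operatorname{TV}(\mff;\la)\leq4C$ for all $\la$.
\end{lemma}

\begin{proof}
By \eqref{eq:flux} and \eqref{eq:param},
$$
\operatorname{TV}(\mff_j;\la)=M^j\Bigl(\frac\rho{2\theta}\Bigr)^j(\theta\rho)^j\operatorname{TV}(F_j;2^j\la)=\operatorname{TV}(F_j;2^j\la)\,.
$$
This is at most $C2^j|\la|$, and it vanishes when $2^j|\la|\geq2$.
\end{proof}

If $u$ is an entropy solution for the flux $\mff$ and $\om$ has length $j$, we put
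$$
u_\om=2^j\,u\circ\Sigma_\om\qquad\hbox{on }(0,1)\times Q\,.
$$

\begin{lemma}\label{lem:block}
The function $u_\om$ satisfies \eqref{eq:ent} in $(0,1)\times Q$ with the flux $\mff^{(j)}$. Moreover, the following holds.
\begin{itemize}
\item[a)] It is independent of $t$ near each nodal time, and for $p=(k,i)$
$$
u_{\om p}(0)=2u_\om\bigl((2k-1)\theta\bigr)\circ S_i\,,\qquad u_{\om p}(1)=2u_\om(2k\theta)\circ S_i\,.
$$
\item[b)] During a passive slot $u_\om$ does not change outside $W$.
\item[c)] The integral $\int_Qu_\om\,d\mx$ is independent of $t$. If $\la$ is such that $\Div_\mx F_{j+l}(\cdot,\cdot,2^l\la)=0$ for all $l\geq0$, then $\int_Q(u_\om-\la)^\pm\,d\mx$ is non-increasing in $t$.
\item[d)] Consider a cell of generation $j\geq1$. Before the first block over it, and between two consecutive blocks over it, the flux in the cell equals $\mff_{j-1}$, and $u$ does not change in its core.
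\end{itemize}
\end{lemma}

\begin{proof}
The first assertion follows by scaling. Taking $|\la|$ large in \eqref{eq:ent} shows that $u_\om$ is a weak solution, so $\pa_tu_\om=0$ in any open set where the flux vanishes identically. By the condition on the supports of $F_j$ and $F_{j+1}$, the flux $\mff^{(j)}$ vanishes near the nodal times, and during the passive slots it is supported in a compact subset of $W$. This gives (a) and (b).

The flux $\mff^{(j)}$ vanishes for $\mx$ near $\pa Q$, so we may integrate the equation over $Q$. If $\la$ is as in (c), then $\Div_\mx\mff^{(j)}(\cdot,\cdot,\la)=0$. Adding the equation to \eqref{eq:ent}, or subtracting it, we find
\begin{equation}\label{eq:semi}
\pa_t(u_\om-\la)^\pm\pm\Div_\mx\Bigl(\chi_{\{\pm(u_\om-\la)>0\}}\bigl(\mff^{(j)}(t,\mx,u_\om)-\mff^{(j)}(t,\mx,\la)\bigr)\Bigr)\leq0\,,
\end{equation}
and we integrate again.

At the times considered in (d), only $\mff_0,\dots,\mff_{j-1}$ can be non-zero. Each $\mff_l$ vanishes near the cores of generation $l+1$, and these contain all cells of later generations.
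\end{proof}

Our profiles will consist of finitely many consecutive \emph{steps}. A step with flux $\Phi(\mx,\la)$ occupies a subinterval of an active slot, on which the profile equals $\eta(t)\Phi(\mx,\la)$. Here $\eta\geq0$ is smooth and compactly supported in the subinterval, and $\int\eta=1$. The subintervals and the functions $\eta$ will not depend on $j$. The states of a solution before and after a step are well defined, because the flux vanishes near the ends of the subinterval.

Most steps serve to move material. Let $\phi$ be a smooth positive function on $\R^2$. A \emph{box} is a smooth orientation-preserving embedding $\iota:[0,1]^2\to D$ for which $\phi(\iota)\det\nabla\iota$ is a constant, called its \emph{size}. We identify a box with its image. Rectangles parallel to the axes are always parametrised by maps that are affine and increasing in each coordinate separately. The \emph{half-turn} of a box is the map $\iota(\mxi)\mapsto\iota((1,1)-\mxi)$. The \emph{exchange} of two disjoint boxes $\iota,\iota'$ of equal size is the map which interchanges $\iota(\mxi)$ and $\iota'(\mxi)$ for every $\mxi$. Both maps are extended by the identity, and both preserve the measure $\phi\,d\mx$.

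The next two lemmata are proved in the Appendix.

\begin{lemma}\label{lem:exchange}
Every exchange is almost everywhere equal to a composition of four half-turns of boxes.
\end{lemma}

\begin{lemma}\label{lem:turn}
Let $\iota$ be a box.
\begin{itemize}
\item[a)] For $0<\delta<1/4$ there is a smooth field $\mB_\delta$, supported in the box, such that $\Div(\phi\mB_\delta)=0$ and
$$
\|\mB_\delta\|_{\rL^\infty}+\|\nabla\mB_\delta\|_{\rL^1}+\delta\|\nabla\mB_\delta\|_{\rL^\infty}\leq C\,.
$$
Its flow at time $1$ equals the half-turn outside an invariant set of measure at most $C\delta$. The constant $C$ does not depend on $\delta$.
\item[b)] If $\phi=1$, there is a bounded divergence-free field $\mB_0\in\mathrm{BV}(\R^2;\R^2)$, supported in the box, with the following property. For every weak solution with values in $[-1,1]$, the step with flux $\mB_0(\mx)\la\psi(\la)$ composes the state with the half-turn.
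\end{itemize}
\end{lemma}

\begin{remark}\label{rem:slice}
We shall use a standard slicing argument. Suppose that the flux has no component in the direction of some variables $\mx'$. Testing with product functions from a countable dense family, we see that for a.e.\ $\mx'$ the corresponding slice of $u$ satisfies \eqref{eq:ent} for all rational $\la$. For our fluxes the divergence depends continuously on $\la\neq0$ in $\rL^1_{loc}$. The inequality for an irrational $\la$ then follows by averaging the limits from above and from below.

In particular, it is enough to prove Theorems \ref{thm:main} and \ref{thm:divfree} for $d=2$. For $d>2$ we take the flux $\varphi(\mx')(\mff,0,\dots,0)$ and the datum $\varphi(\mx')u_0$, where $\mx'=(x_3,\dots,x_d)$ and $\varphi\in\rC^\infty_c(\R^{d-2};[0,1])$ equals $1$ near the origin. The slices take the right initial values, since the flux vanishes for small $t$.
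\end{remark}

\section{Proof of the main theorem}\label{sec:main}

Fix a smooth function $\phi:\R^2\to[\frac12,1]$ such that
$$
\phi=1\ \hbox{ outside }Z\,,\qquad\phi=\tfrac12\ \hbox{ on }W\,.
$$
One can think of $\phi$ as a porosity and of $u/\phi$ as a saturation. Let $\Gamma:\R\to[0,1]$ be smooth and non-decreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $0<\delta<1/4$ we put
$$
\zeta(s)=\Gamma\Bigl(\frac s\delta\Bigr)\Gamma\Bigl(\frac{1-s}\delta\Bigr)\,,\qquad G(w)=\int_0^w\Gamma\Bigl(\frac{1-s}\delta\Bigr)ds\,,
$$
and $g(\la)=\la(1-\la)G'(\la)\psi(\la)$. Thus $G(w)=w$ for $w\leq1-\delta$, and $G$ is constant on $[1,\infty)$. Similarly, $g(\la)=\la(1-\la)$ on $[0,1-\delta]$, and $g=0$ on $[1,\infty)$. We use two kinds of steps, with the fluxes
\begin{align}
\Phi(\mx,\la)&=\phi(\mx)\mB_\delta(\mx)\,G\bigl(\la/\phi(\mx)\bigr)\psi(\la)&&\hbox{(turning a box)}\,,\label{eq:turn}\\
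\Phi(\mx,\la)&=\bigl(0,\,-4\zeta(y)\zeta(z)g(\la)\bigr)&&\hbox{(sedimentation in $R$)}\,.\label{eq:sed}
\end{align}
In both cases
\begin{equation}\label{eq:levels}
\Phi(\cdot,0)=0\,,\qquad\Div_\mx\Phi(\cdot,\la)=0\quad\hbox{for }\la\geq1\,.
\end{equation}
These fluxes are smooth and compactly supported. Within one step we may therefore use Kru\v{z}kov's theory \cite{Kru}: for bounded data the entropy solution is unique, it is the vanishing viscosity limit, and the solution operator preserves order and is an $\rL^1$ contraction. In the next two lemmata, $v$ and $v'$ are the states on $Q$ before and after the step.

\begin{lemma}\label{lem:transport}
Consider the step \eqref{eq:turn}, and let $E$ be the half-turn of the box. If $0\leq v\leq\phi$, then $0\leq v'\leq\phi$ and
$$
\|v'/\phi-(v/\phi)\circ E\|_{\rL^1(Q)}\leq C\delta\,,
$$
where $C$ is independent of $v$ and $\delta$.
\end{lemma}

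\begin{proof}
The functions $0$ and $\phi$ are stationary classical solutions, which gives the bounds. Let $w=\min\{v/\phi,1-\delta\}$, and let $Y_t$ be the flow of $\eta(t)\mB_\delta$. For $0\leq\la\leq(1-\delta)\phi(\mx)$ we have $\Phi=\la\mB_\delta$, and $\Div(\phi\mB_\delta)=0$. Hence $\phi\cdot(w\circ Y_t^{-1})$ is the entropy solution with datum $\phi w$. Indeed, it is a classical solution if $w$ is smooth, and the general case follows by approximation. Since $|v-\phi w|\leq\delta$, the estimate follows from the contraction property and Lemma \ref{lem:turn}(a).
\end{proof}

\begin{lemma}\label{lem:sed}
Consider the step \eqref{eq:sed}. Let $0\leq v\leq1$ on $R$, and put $m(y)=\int_0^1v(y,z)\,dz$. Then $v'=v$ outside $R$, $0\leq v'\leq1$ on $R$, $\int_0^1v'(y,z)\,dz=m(y)$, and
$$
\|v'-\chi_{\{z<m(y)\}}\|_{\rL^1(R)}\leq6\delta\,.
$$
\end{lemma}

\begin{proof}
The flux is vertical, is supported in the interior of $R$, and vanishes for $\la=0$ and $\la=1$. This gives everything except the estimate.

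By Remark \ref{rem:slice} and a change of time, for a.e.\ $y\in(\delta,1-\delta)$ we have $v'(y,\cdot)=w(4,\cdot)$ on $(0,1)$, where $w$ is the entropy solution of
$$
\pa_sw-\pa_z\bigl(\zeta(z)g(w)\bigr)=0\,,\qquad w(0,\cdot)=v(y,\cdot)\chi_{(0,1)}\,.
$$
Write $m=m(y)$ and $U(s,z)=\int_{-\infty}^zw(s,z')\,dz'$. The primitives of the viscous approximations solve $\pa_sU^\eps=\zeta g(\pa_zU^\eps)+\eps\pa_z^2U^\eps$ and converge to $U$ locally uniformly. So $U$ is a viscosity solution \cite{CL} of $\pa_sU=g(\pa_zU)$ in $(0,4)\times(\delta,1-\delta)$. We compare it with
$$
\underline U(s,z)=\min\Bigl\{(1-\delta)(z-\delta),\ m-\delta,\ \frac z2+\frac s4-\frac12\Bigr\}\,.
$$
Almost everywhere we have $\pa_z\underline U\in[0,1-\delta]$ and $\pa_s\underline U\leq g(\pa_z\underline U)$. As $g$ is concave on $[0,1-\delta]$, Jensen's inequality shows that the mollifications of $\underline U$ are classical subsolutions. For $s=0$ and for $z=\delta$ we have $\underline U\leq0\leq U$, while for $z=1-\delta$ we have $\underline U\leq m-\delta\leq U$. By comparison, $\underline U\leq U$ in the whole rectangle.

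At $s=4$ this yields $U(4,z)\geq\min\{z,m\}-2\delta$ for $z\in[\delta,1-\delta]$. For the remaining $z\in[0,1]$ the same inequality follows from $0\leq w\leq1$. Therefore
$$
\int_0^1|w(4,z)-\chi_{\{z<m\}}|\,dz=2\bigl(m-U(4,m)\bigr)\leq4\delta\,.
$$
The other values of $y$ contribute at most $2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the flux.}
For $p=(k,i)$ and $e\in\{0,1\}$, consider the rectangles
\begin{equation}\label{eq:pair}
R_{p,e}\qquad\hbox{and}\qquad S_i\bigl([0,1]\times[\tfrac e2,\tfrac{e+1}2]\bigr)\,.
\end{equation}
They are disjoint boxes of sizes $1/(2M)$ and $\rho^2/4$, and these are equal by \eqref{eq:param}. Let $E_k$ be the composition of the $2N$ exchanges of the pairs \eqref{eq:pair} with a given $k$. By Lemma \ref{lem:exchange} it is a composition of $8N$ half-turns, which we fix once and for all. To \emph{perform} $E_k$ means to apply the corresponding $8N$ steps \eqref{eq:turn}.

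Let $\delta_j=2^{-j}\delta_0$, where $\delta_0\in(0,\frac14)$ will be chosen at the end. The profile $F_j$ consists of the following steps, all with $\delta=\delta_j$:
\begin{itemize}
\item in $J_0$ we perform $E_1$;
\item in $J_k$, $1\leq k<K$, we perform $E_k$ and then $E_{k+1}$;
\item in $J_K$ we perform $E_K$ and then apply the step \eqref{eq:sed}.
\end{itemize}
Let $\mff$ be given by \eqref{eq:flux}, and choose $u_0\in\rC^\infty_c(Q\setminus Z;[0,\frac12])$ with $u_0=\frac12$ on $R$.

We have $|G(w)|\leq|w|$, $|G'|\leq1$, $|g(\la)|\leq3|\la|$ and $\int|\zeta'|=2$. Together with Lemma \ref{lem:turn}(a), this gives $\operatorname{TV}(F_j;\la)\leq C|\la|$ uniformly in $j$, so Lemma \ref{lem:tv} applies. For a fixed $\la\neq0$ only finitely many $\mff_j(\cdot,\cdot,\la)$ are non-zero, and $\mff(\cdot,\cdot,0)=0$. This proves (b).

The derivatives of $F_j$ in $(t,\la)$ up to order $\kappa$, and their gradients in all variables, are bounded by $C\delta_j^{-\kappa-1}$. In \eqref{eq:flux}, a derivative in $t$ or $\la$ produces a factor at most $\theta^{-j}$, and a derivative in any variable produces a factor at most $\rho^{-j}$. Put $\Lambda=(2/\theta)^{\kappa+1}$, which does not depend on $n$. The derivatives of $\mff_j$ in $(t,\la)$ up to order $\kappa$ are then bounded by $C'(\Lambda\rho)^j$ and have Lipschitz constants at most $C'\Lambda^j$, with $C'$ independent of $j$. Hence their $\rC^{0,\gamma}$ norms are $O((\Lambda\rho^{1-\gamma})^j)$. We fix $n$ so large that $\Lambda\rho^{1-\gamma}<1$, and (a) follows.

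\smallskip
\emph{Step 2: bounds.}
Suppose from now on that $u$ is an entropy solution. We claim that for every $\om$
\begin{equation}\label{eq:ceiling}
0\leq u_\om\leq\phi\quad\hbox{before and after each step.}
\end{equation}
The steps preserve these bounds by Lemmata \ref{lem:transport} and \ref{lem:sed}. So do the passive slots. Indeed, nothing changes outside $W$, while on $S_i(Q)$ the bounds read $0\leq u_{\om p}\leq1$, and by \eqref{eq:levels} we can use Lemma \ref{lem:block}(c) with $\la=0$ and $\la=1$.

It remains to check \eqref{eq:ceiling} at $t=0$. For the empty word it holds by the choice of $u_0$. We proceed by induction on the generation and, for the blocks over a given cell, in chronological order. Outside $Z$ we need $0\leq u_{\om p}(0)\leq1$, which follows from \eqref{eq:ceiling} for $\om$. On $Z$, by Lemma \ref{lem:block}(d), $u_{\om p}(0)$ equals the final state of the preceding block over the same cell, or zero if there is no such block. This proves the claim.

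\smallskip
\emph{Step 3: the recursion.}
By \eqref{eq:ceiling}, the function
$$
m_\om(y)=\int_0^1u_\om(1,y,z)\,dz\,,\qquad0<y<1\,,
$$
belongs to $X$. Let $\om$ have length $j$. We write $\approx$ for equality up to an error of $\rL^1$ norm at most $C\delta_j$. In the rest of the proof, $C$ may depend on $n$, but not on $\om$, $j$, $\delta_0$ or $u$.

Before the sedimentation, the block consists of $K$ rounds. In round $k$ we perform $E_k$, wait during $J_k'$, and perform $E_k$ again. By Lemma \ref{lem:transport}, performing $E_k$ replaces $u_\om/\phi$ by $(u_\om/\phi)\circ E_k$, up to $\approx$. In view of Lemma \ref{lem:block}(b), round $k$ therefore changes the state, up to $\approx$, only in $W$ and in the strips $R_{(k,i),e}$. In particular,
\begin{equation}\label{eq:outside}
u_\om(1)\approx u_\om(0)\qquad\hbox{on }Q\setminus(R\cup W)\,.
\end{equation}
Each strip takes part in exactly one round. Moreover, $u_\om/\phi$ equals $u_\om$ on $R$ and $2u_\om$ on $W$. Lemma \ref{lem:block}(a) thus gives, for $(y,z)\in R$,
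\begin{equation}\label{eq:down}
u_{\om p}\Bigl(0,y,\frac{e+z}2\Bigr)\approx u_\om\bigl(0,\ell_{p,e}(y),z\bigr)\,.
\end{equation}
In the same way, just before the sedimentation the strip $R_{p,e}$ contains, up to $\approx$, a rescaled copy of one half of $u_{\om p}(1)|_R$. The sedimentation preserves vertical integrals, so
$$
m_\om\bigl(\ell_{p,e}(y)\bigr)\approx\int_0^1u_{\om p}\Bigl(1,y,\frac{e+z}2\Bigr)dz\,.
$$
The block $\om p$ also ends with a sedimentation. Hence $u_{\om p}(1)\approx\chi_{\{z<m_{\om p}(y)\}}$ on $R$ by Lemma \ref{lem:sed}, and the last integral is $\approx T_e(m_{\om p}(y))$. We conclude that $m_\om\approx\mathcal T((m_{\om p})_p)$. Since $\sum_j\delta_j<\infty$, Lemma \ref{lem:alspach} yields
\begin{equation}\label{eq:polar}
\lim_{j\to\infty}\E_j\,q(\overline m_\om)=0\,.
\end{equation}

\smallskip
\emph{Step 4: conservation of mass.}
Put $a_j=\E_j\|u_\om(0)-\frac12\|_{\rL^1(R)}$. Then $a_0=0$, and \eqref{eq:down} gives $a_{j+1}\leq a_j+C\delta_j$. Hence $a_j\leq2C\delta_0$ for all $j$. By Lemma \ref{lem:block}(c), \eqref{eq:ceiling} and \eqref{eq:outside},
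$$
\Bigl|\overline m_\om-\int_Ru_\om(0)\,d\mx\Bigr|\leq\frac12\meas(W)+C\delta_j\,.
$$
Therefore $\E_j|\overline m_\om-\frac12|\leq\frac1{128}+3C\delta_0$. We choose $\delta_0$ so that the right-hand side is at most $\frac14$. As $q(s)=\frac12-|s-\frac12|$, we get $\E_j\,q(\overline m_\om)\geq\frac14$ for every $j$. This contradicts \eqref{eq:polar} and proves (c).
\end{proof}

\section{Divergence-free flux -- non-existence proof}\label{sec:divfree}

A divergence-free flux cannot concentrate mass, so the sedimentation step is no longer available. Instead, we let mass fall from higher values of $u$ to lower ones. It will travel towards later generations at positive values and return at negative ones. In this section $\phi=1$ and $n=2^9$. Besides $R$, we use the rectangles
$$
H=[0,1]\times[2,\tfrac52]\,,\qquad V=[0,1]\times[3,3+\tfrac1{64}]\,.
$$
For a box $P$ with parametrisation $\iota$, the \emph{mass} of a function $v$ in the \emph{column} $\xi_1\in(0,1)$ of $P$ is $\meas(P)\int_0^1v(\iota(\mxi))\,d\xi_2$.

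\begin{lemma}\label{lem:pour}
Let $c\in[-1,1]$, and let $P,P'\subset D\cap(R\cup H\cup V\cup W)$ be disjoint closed rectangles parallel to the axes. There is a finite sequence of steps, with bounded divergence-free fluxes satisfying $|D_\mx\Phi(\cdot,\la)|(\R^2)\leq C|\la|$, which acts as follows on every entropy solution with values in $[-1,1]$.
\begin{itemize}
\item[a)] The state outside $P\cup P'$ is unchanged. At each point of $P\cup P'$ the new value lies between the old value and $c$.
\item[b)] For a.e.\ $\xi_1$, the total mass in the two columns $\xi_1$ of $P$ and $P'$ is unchanged. On the union of these columns the new state is either everywhere $\leq c$ or everywhere $\geq c$.
\end{itemize}
\end{lemma}

We call this operation \emph{pouring} $P$ into $P'$ at level $c$. Suppose that initially $v\geq c$ on $P$ and $v\leq c$ on $P'$. The mass of $v-c$ in a column of $P$ is its \emph{excess}, and the mass of $c-v$ in a column of $P'$ is its \emph{deficit}. The lemma says that, in each pair of columns, the smaller of these two amounts is transferred from $P$ to $P'$.

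\begin{proof}
Let $a=\meas(P)+\meas(P')\leq2$ and $s_0=\meas(P)/a$. The map
$$
\Xi(r,s)=\bigl(\tfrac52,-\tfrac52\bigr)+\sqrt{\frac{1+ar}\pi}\,(\cos2\pi s,\sin2\pi s)\,,\qquad(r,s)\in[0,1]\times\R/\Z\,,
$$
has Jacobian $a$. Its image is an annulus in $D$, disjoint from $P$ and $P'$. The annulus is the union of the two boxes $\Xi(\xi_1,s_0\xi_2)$ and $\Xi(\xi_1,s_0+(1-s_0)\xi_2)$, which have the sizes of $P$ and $P'$. Let $\mB=(\pa_s\Xi)\circ\Xi^{-1}$ on the annulus and $\mB=0$ elsewhere. This field is divergence-free and of bounded variation.

We first exchange $P$ and $P'$ with these two boxes, which can be done exactly by Lemmata \ref{lem:exchange} and \ref{lem:turn}(b). Then we apply the step with flux
$$
\mB(\mx)\bigl((\la-c)^+-(-c)^+\bigr)\psi(\la)\,,
$$
and finally we repeat the two exchanges.

Let $w(t,r,s)$ be the solution during the middle step in the coordinates $\Xi$, with initial and final states $w_0$ and $w_1$. The equation reads $\pa_tw+\eta\,\pa_s(w-c)^+=0$, so $\int w\,ds$ is conserved for a.e.\ $r$. The inequalities \eqref{eq:semi} for $\la=c$ become
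$$
\pa_t(w-c)^++\eta\,\pa_s(w-c)^+\leq0\,,\qquad\pa_t(w-c)^-\leq0\,.
$$
Let $\tau(t)=\int_{-\infty}^t\eta$, which runs from $0$ to $1$. Then $(w-c)^+(t,r,s+\tau(t))$ and $(w-c)^-(t,r,s)$ are non-increasing in $t$. By periodicity, $(w_1-c)^\pm\leq(w_0-c)^\pm$, which gives (a). Moreover, for a.e.\ $(t,r,s)$,
$$
(w_1-c)^+\bigl(r,s-\tau(t)\bigr)\,(w_1-c)^-(r,s)\leq\bigl((w-c)^+(w-c)^-\bigr)(t,r,s)=0\,.
$$
Integrating with respect to $\eta(t)\,dt\,ds$, we find $\int(w_1-c)^+ds\cdot\int(w_1-c)^-ds=0$ for a.e.\ $r$. This completes the proof of (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divfree}]
\emph{Step 1: the flux.}
Divide $H$ into $M$ equal vertical strips $H_p$. We use the same profile for all generations. In $J_0$ it vanishes. In $J_k$, $1\leq k\leq K$, we carry out the following operations for each $i$, with $p=(k,i)$:
\begin{itemize}
\item pour $S_i(R)$ into $R_{p,0}$ and then into $R_{p,1}$, both times at level $-\frac12$;
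\item pour $H_p$ into $S_i(H)$ at level $\frac12$.
\end{itemize}
At the end of $J_K$ we add two more operations:
\begin{itemize}
\item pour $H$ into $V$ at level $\frac12$, and then $V$ into $R$ at level $-\frac12$.
\end{itemize}
The flux \eqref{eq:flux} is divergence-free. It is bounded and uniformly Lipschitz in $\la$ because $\rho<\theta$, and Lemma \ref{lem:tv} bounds its variation. For every $j\geq0$ and every map $S=S_{i_1}\circ\dots\circ S_{i_j}$ we put $u_0=-2^{-j}$ on $S(R)$ and $u_0=2^{-j}$ on $S(H)$. Elsewhere we put $u_0=0$.

\smallskip
\emph{Step 2: bounds.}
Suppose that $u$ is an entropy solution. We call a state $v:Q\to[-1,1]$ \emph{ordered} if
$$
v\leq-\tfrac12\ \hbox{ on }R\,,\qquad|v|\leq\tfrac12\ \hbox{ on }V\cup W\,,\qquad v\geq\tfrac12\ \hbox{ on }H\,.
$$
We call it \emph{ready} if, in addition, $v=-1$ on $R$ and $v=1$ on $H$.

If $u_\om(0)$ is ordered, then so is the state after each pouring and after each passive slot. Indeed, $|u_\om|\leq1$ throughout the block by Lemma \ref{lem:block}(c). A passive slot changes nothing outside $W$, and it preserves the bound on $W$ by Lemma \ref{lem:block}(c) applied to the blocks $\om p$. A pouring moves values towards its level, and that level is an allowed value on both of the rectangles involved. For such a block, the functions
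$$
m_\om(y)=2\int_0^1\bigl(1+u_\om(1,y,z)\bigr)dz\,,\qquad h_\om(y)=4\int_2^{5/2}\bigl(1-u_\om(1,y,z)\bigr)dz
$$
therefore belong to $X$. They measure how far the columns of $R$ have been filled and those of $H$ emptied.

\smallskip
\emph{Step 3: the recursion.}
We claim that $u_\om(0)$ is ready for every $\om$. This holds for the empty word. Assume it for all words of length $j$, and consider the blocks over a cell of generation $j+1$ in chronological order. By Lemmata \ref{lem:block}(d) and \ref{lem:pour}(a), outside these blocks the only net changes in the cell come from the three pourings that follow each of them. So the first block starts from the rescaled initial datum, which is ready.

Suppose that the block $\om p$, $p=(k,i)$, starts from a ready state. By Step 2 it ends in an ordered one. At that moment $u_\om$ takes values in $[-\frac12,-\frac14]$ on $S_i(R)$ and in $[\frac14,\frac12]$ on $S_i(H)$. The strips $R_{p,e}$ and $H_p$ have not yet been used in the block $\om$, so $u_\om$ equals $-1$ and $1$ on them, respectively.

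By \eqref{eq:param}, the excess of the column $y$ of $S_i(R)$ is
$$
\frac{\rho^2}4\,m_{\om p}(y)=\frac{2m_{\om p}(y)}{4M}\,,
$$
while the deficit of each column of $R_{p,e}$ is $1/(4M)$. Thus the column $y$ of $R_{p,e}$ receives the mass $T_e(m_{\om p}(y))/(4M)$, and $S_i(R)$ is left at the value $-\frac12$. The deficit of a column of $S_i(H)$ is at most $\rho^2/8=1/(4M)$, which is the excess of a column of $H_p$. So $S_i(H)$ is left at the value $\frac12$. The next block over the cell therefore starts from a ready state, and the claim is proved.

The same computation shows that
$$
m_\om=\mathcal T\bigl((m_{\om p})_p\bigr)+b_\om\,,
$$
where $b_\om(y)\geq0$ is twice the mass that the column $y$ of $R$ receives from $V$. By \eqref{eq:iso} we have $\E_j\overline b_\om=\E_j\overline m_\om-\E_{j+1}\overline m_\om$, and hence $\sum_j\E_j\overline b_\om\leq1$. This is \eqref{eq:summable}, so Lemma \ref{lem:alspach} gives
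\begin{equation}\label{eq:polar2}
\lim_{j\to\infty}\E_j\bigl(q(\overline m_\om)+8\overline b_\om\bigr)=0\,.
\end{equation}

\smallskip
\emph{Step 4: conservation of mass.}
During the block $\om$, the rectangle $R$ gains the mass $\overline m_\om/2$ and $H$ loses the mass $\overline h_\om/4$. The mass in $V\cup W$ changes by at most $\meas(V\cup W)=1/32$, and $u_\om(1)=u_\om(0)$ elsewhere. By Lemma \ref{lem:block}(c),
$$
\bigl|\overline m_\om-\tfrac12\overline h_\om\bigr|\leq\tfrac1{16}\,.
$$
In particular $\overline m_\om\leq\frac9{16}$, so that $q(\overline m_\om)\geq\frac18$ whenever $\overline m_\om\geq\frac18$.

Suppose instead that $\overline m_\om<\frac18$. Then $\overline h_\om<\frac38$, and the set of those $y$ for which $m_\om(y)<1$ and $h_\om(y)<1$ has measure at least $\frac12$. For such $y$, the pouring of $H$ into $V$ left an excess in $H$, so it raised the column $y$ of $V$ to the value $\frac12$. The pouring of $V$ into $R$ left a deficit in $R$, so it lowered that column to $-\frac12$. Hence $b_\om(y)=2\meas(V)=\frac1{32}$, and $\overline b_\om\geq\frac1{64}$.

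In both cases $q(\overline m_\om)+8\overline b_\om\geq\frac18$, which contradicts \eqref{eq:polar2}.
\end{proof}

\begin{remark}
Existence may fail even locally in time. Take the rescaled copies $\mff(2^lt,2^l\mx,\la)$ and $u_0(2^l\mx)$, $l\geq0$, of the example above, translate them into squares with disjoint closures inside a bounded set, and add them. The sum is bounded, divergence-free and Lipschitz in $\la$, and its variation is bounded uniformly in $\la$. An entropy solution on $(0,T)$ would restrict to an entropy solution for every copy with $2^{-l}\leq T$. So there is none, for any $T>0$.
\end{remark}

\section{Degenerate diffusion and time-independent flux}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor}]
a) Let $u$ be an entropy solution. The flux vanishes for $|\la|\geq2\eps$. Adding the equation to \eqref{eq:ent} with $\la=2\eps$, we get
$$
\pa_t(u-2\eps)^+\leq D^2\cdot\Bigl(\chi_{\{u>2\eps\}}\bigl(A(u)-A(2\eps)\bigr)\Bigr)\,.
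$$
The matrix on the right is bounded by $C(u-2\eps)^+$. Testing with $\exp(-\sqrt{1+|\mx|^2})$ and using Gronwall's lemma, we obtain $u\leq2\eps$. In the same way $u\geq-2\eps$. Hence the second-order term in \eqref{eq:ent} vanishes for every $\la$. Thus $u/\eps$ is an entropy solution for $\mff$ and $u_0$ with $A=0$, which is impossible.

b) Let $u$ be an entropy solution. The flux is Lipschitz in $\la$ and divergence-free for $\la=\pm2$, so the same weighted estimate gives $|u|\leq2$. On this range the third component of the flux equals $\la$. Therefore
$$
v(t,x_1,x_2,s)=u(t,x_1,x_2,s+t)
$$
satisfies \eqref{eq:ent} with the flux $(\mff(t+s,x_1,x_2,\la),0)$. By Remark \ref{rem:slice}, for a.e.\ $s\in(-1,0)$ the slice $v(\cdot,\cdot,\cdot,s)$ satisfies the two-dimensional inequalities. Its flux vanishes until some time after $-s$, so until then it equals $u_0$. After a translation in time, its restriction to $(-s,1-s)$ is an entropy solution for $\mff$ and $u_0$, which is again impossible.
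\end{proof}

\section{Appendix}\label{sec:appendix}

Here we prove the two geometric lemmata of Section \ref{sec:fluxes}.

\begin{proof}[Proof of Lemma \ref{lem:exchange}]
Let $\iota,\iota'$ be disjoint boxes of size $a$. Their images are disjoint closed discs with piecewise smooth boundaries, so their complement in $D$ is connected. In this complement, join the midpoint of the right side of $\iota$ to the midpoint of the left side of $\iota'$ by a smooth simple arc. Extend the two embeddings slightly across these sides, and let the extensions narrow down to a thin band around the arc. Since both embeddings preserve orientation, we obtain a smooth orientation-preserving embedding $\Theta_0:[0,3]\times[0,1]\to D$ which equals $\iota$ on the left unit square and $\iota'(\cdot-(2,0))$ on the right one.

The function $h=a^{-1}\phi(\Theta_0)\det\nabla\Theta_0$ is smooth and positive, and it equals $1$ on these two squares. We correct it by a triangular change of variables, as in \cite{Kno}. With $\overline h(s)=\int_0^1h(s,z)\,dz$, the map
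$$
\Psi(s,z)=\Bigl(\int_0^s\overline h(s')\,ds'\,,\ \frac1{\overline h(s)}\int_0^zh(s,z')\,dz'\Bigr)
$$
is a diffeomorphism onto $[0,2+L]\times[0,1]$ for some $L>0$. It has Jacobian $h$ and is a translation on each of the two squares. Hence $\Theta=\Theta_0\circ\Psi^{-1}$ satisfies $\phi(\Theta)\det\nabla\Theta=a$.

The images under $\Theta$ of the whole rectangle, of its two end squares, and of its middle part are therefore boxes. We apply the half-turn of the first, and then the half-turns of the other three. The middle part returns to its initial position, and the end squares are interchanged by translations. This is the required exchange.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:turn}]
The push-forward under $\iota$ of a divergence-free field is a field $\mB$ with $\Div(\phi\mB)=0$. After an affine change of variables, it is thus enough to construct divergence-free fields on $[-1,1]^2$, where the half-turn is $\mxi\mapsto-\mxi$.

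a) Choose an even integer $\nu\in[1/\delta,2/\delta]$. Let $r(\mxi)=(\xi_1^\nu+\xi_2^\nu)^{1/\nu}$ and $a=\meas\{r\leq1\}\leq4$. With $\zeta$ as in Section \ref{sec:main}, put
$$
\mb_\delta=a\,\zeta(r)\,r\,\nabla^\perp r\,.
$$
This field is smooth, divergence-free, compactly supported in $\{0<r<1\}$, and tangent to the level curves of $r$. We have $\langle\mxi\,|\,\nabla r\rangle=r$. So, where $\zeta(r)=1$, the radius vector of a trajectory sweeps the area $ar^2/2$ in unit time. This is half of the area enclosed by the level curve. By central symmetry, the flow at time $1$ equals $\mxi\mapsto-\mxi$ on $\{\delta\leq r\leq1-\delta\}$. The complement of this set in the square has measure at most $C\delta$, because $\max_l|\xi_l|\leq r\leq2^{1/\nu}\max_l|\xi_l|$.

From $\pa_lr=(\xi_l/r)^{\nu-1}$ we get $|\nabla r|\leq2$ and $r|\nabla^2r|\leq C\nu$. Since $r$ is convex, its Hessian is bounded by $C\Delta r$, whose integral over the square is bounded by the divergence theorem. Finally, $|\zeta'|\leq C/\delta$ and
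$$
\int|\zeta'(r)|\,d\mxi=2a\int_0^1|\zeta'(s)|\,s\,ds\leq16\,.
$$
These facts give the stated estimates.

b) Let $r(\mxi)=\max_l|\xi_l|$ and $\mb_0=2\nabla^\perp\bigl(\min\{r,1\}^2\bigr)$. This field is bounded, divergence-free and of bounded variation, and it vanishes outside the square. Let $\mathbf c:\R/2\Z\to\{r=1\}$ be an anticlockwise parametrisation with speed $4$, so that $\mathbf c(s+1)=-\mathbf c(s)$. The map $(r,s)\mapsto r\,\mathbf c(s)$ is a locally bi-Lipschitz homeomorphism of $(0,1)\times\R/2\Z$ onto the punctured open square. Its Jacobian is $4r$, and it carries $\pa_s$ to $\mb_0$.

Lipschitz test functions are allowed in the weak formulation. Hence in these coordinates a weak solution with values in $[-1,1]$ satisfies $\pa_tw+\eta(t)\pa_sw=0$. During the step it is shifted by $1$ in $s$, which is the half-turn. Outside the closed square it does not change, and the remaining set is negligible.
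\end{proof}

\end{document}
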